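\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\begin{center}
{\LARGE\bf Less Singular Terms at Small \boldmath{$x$}\\[2mm]
to All Orders in \boldmath{$\phi^3$} Theory}\\[2em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We derive the structure of the singularity at $N=-1$ of the twist-two anomalous dimension in six-dimensional $\phi^3$ theory to all orders, including all non-ladder graphs and the running coupling. The generalized double-logarithmic equation is exact for odd spin. For even spin it must be supplemented by one simple pole, whose leading residue follows from the crossed-ladder kernel in closed form. We resum three towers of small-$x$ logarithms and show that every tower outgrows all the more singular ones as $x\to0$.
\end{abstract}

\begin{center}
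PACS numbers: 12.38.Cy, 11.10.St, 11.55.Jy
\end{center}

\newpage
\noindent
The evolution kernels of deep inelastic structure functions contain towers of logarithms of $x$. The highest tower is summed by the BFKL equation~\cite{BFKL} in the singlet case and by the double-logarithmic equation~\cite{KL} in the non-singlet case. Fixed-order results suggest that the lower towers are at least as important~\cite{BV}. Bl\"umlein and van Neerven~\cite{BN} tested this in massless $\phi^3_6$ theory, where Lovelace's solution of the ladder equation~\cite{LOV} holds at all $x$. They found that the first few less singular terms alternate in sign, grow in modulus and change the result substantially. Graphs other than ladders could be included only at two loops.

Velizhanin~\cite{VEL} later observed that a quadratic combination $\delta m^2$ of the anomalous dimension stays finite at the double-logarithmic singularity in the known orders of planar gauge theories. Caron-Huot et al.~\cite{DET} explained this property by the mixing of the twist-two Regge trajectory with its shadow. It can fail, however. Non-planar QCD violates it from three loops on, and the four-loop splitting functions show further unexpected small-$x$ terms~\cite{QCD4}. Manashov, Moch and Shumilov~\cite{MMS} examined complex $\phi^3_6$ models through three loops. They found $\delta m^2$ finite for odd spin and singular for even spin, and they raised the question of the origin of such failures. We know of no all-order result for the cubic theory, either on the regularity or on the size of its violation.

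In this paper we obtain both, by an analysis of every graph of the Bethe--Salpeter kernel. We then sum the crossed-ladder contribution, which was left open in~\cite{BN}, and extend the conclusion of that paper from the ladder to the complete theory and to all towers. All statements hold order by order in perturbation theory.

We work in the $\overline{\rm MS}$ scheme in $D=6-2\eps$ dimensions, with $a_s=\lambda^2/(4\pi)^3$ and $\mu\,da_s/d\mu=-2a_s(\eps+\bar\beta)$. The field has dimension $D/2-1+\gamma_\phi$, and the twist-two operator of spin $N$ has dimension $D-2+N+\gamma$. For one real field $\bar\beta=3a_s/4+O(a_s^2)$ and $\gamma_\phi=a_s/12+O(a_s^2)$. We set
\begin{equation}
\omega=N+1,\qquad \bar\omega=\omega+\bar\beta+2\gamma_\phi,\qquad
\nu=\omega+\bar\beta+\gamma ,
\end{equation}
so that the quadratic combination is
\begin{equation}
\delta m^2=\gamma\,(\gamma+2\omega+2\bar\beta)=\nu^2-(\omega+\bar\beta)^2 .
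\end{equation}
The continuation in $N$ is made at fixed signature $\sigma=(-1)^N$. One real field has only $\sigma=+1$. Our derivation does not depend on flavor factors. It therefore also covers cubic models with several fields and one coupling, provided the operator does not mix and its kernel is symmetric in the two momenta.

Our main result is that, to all orders,
\begin{equation}
\label{MAIN}
\nu^2=\bar\omega^2-F(\omega,\nu^2,a_s)
-\frac{1+\sigma}{2}\,\frac{a_s^2}{\omega}\,R(\nu^2,a_s),
\end{equation}
{\it where $F=O(a_s)$ and $R$ are power series in $a_s$ whose coefficients are all holomorphic at $\omega=\nu=0$.} If one iterates Eq.~(\ref{MAIN}), treating $a_s$ and $a_s^2/\omega$ as independent small parameters, every coefficient is regular at $\omega=0$. Hence the $n$-loop term of $\delta m^2$ behaves as
\begin{equation}
\label{POLE}
\delta m^2\big|_{a_s^n}=O(1)\quad(\sigma=-1),\qquad
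\delta m^2\big|_{a_s^n}=O\big(\omega^{-\lfloor n/2\rfloor}\big)\quad(\sigma=+1).
\end{equation}
This agrees with the three-loop results of~\cite{MMS}. There the odd-spin combinations are finite, and the even-spin singlet one behaves as $8(2-3\zeta_3)a_s^3/\omega$.

The off-shell forward amplitude obeys
\begin{equation}
\label{BS}
T(p,q)=K(p,q)+\frac12\int\frac{d^Dk}{(2\pi)^D}\,K(p,k)\,{\cal D}(k)^2\,T(k,q),
\end{equation}
where ${\cal D}$ is the full propagator and the momenta are Euclidean. The legs $1,2$ of $K$ carry $\pm p$, and the legs $3,4$ carry $\pm q$. The kernel contains the graphs in which at least three lines must be cut to separate the two pairs. Graphs with a single line between the pairs affect only $N=0$ and are dropped. Since $\gamma(N,a_s)$ does not depend on $\eps$, it may be computed at the critical point $\eps=-\bar\beta(a_s)$, as in~\cite{BK}. There the renormalized functions are homogeneous, and ${\cal D}\propto(k^2)^{-1+\gamma_\phi}$ for $\mu=1$.

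Let $\Delta$ be a complex null vector. The integral operator in Eq.~(\ref{BS}) has the eigenfunctions $(\Delta\cdot k)^N(k^2)^{s-\bar\omega}$, with eigenvalues $\chi(\omega,s)$. The symmetry $K(p,q)=K(q,p)$ and homogeneity give
\begin{equation}
\label{SYM}
\chi(\omega,s)=\chi(\omega,\bar\omega-s).
\end{equation}
The Mellin transform of the $N$th partial wave of $T$ is proportional to $\chi/(1-\chi)$. Order by order, its poles at $s=0$ give the leading behavior for widely separated $p^2$ and $q^2$. They add up to a single power, whose exponent is the root $s=O(a_s)$ of $\chi=1$. The operator product expansion identifies this root, so that
\begin{equation}
\label{ROOT}
\chi(\omega,s)=1\qquad\mbox{at}\qquad
s=\gamma_\phi-\frac{\gamma}{2}=\frac{\bar\omega-\nu}{2}.
\end{equation}

Consider one graph of $K$, with $L$ loops in total. Integrating its self-energy insertions leaves a graph $G$ with propagators $(k_e^2)^{-1-\ell_e\eps}$, where $\ell_e\ge0$ are integers. Up to a Laurent series in $\eps$, it equals
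\begin{equation}
I_G=\int\prod_e d\alpha_e\,\alpha_e^{\ell_e\eps}\;U^{-D/2}\,
e^{-Ap^2-Bq^2+2C\,p\cdot q}.
\end{equation}
For a partition $\Pi$ of some vertices, let $\Phi_\Pi$ be the sum of $\prod_{e\notin{\cal F}}\alpha_e$ over the spanning forests ${\cal F}$ with one tree for each part. Then $U$ is the sum over spanning trees, and
\begin{equation}
UA=\Phi_{1|2},\qquad UB=\Phi_{3|4},\qquad
UC=\Phi\equiv\Phi_{13|24}-\Phi_{14|23}.
\end{equation}
We also put $\Phi_+=\Phi_{13|24}+\Phi_{14|23}$. Clearly $|C|\le\min(A,B)$. The integral over $q$ gives a confluent hypergeometric function, and the integral over the common scale of the $\alpha_e$ then gives
\begin{equation}
\int\frac{d^Dq}{\pi^{D/2}}\,I_G\,(\Delta\cdot q)^N(q^2)^{s-N-D/2}
=M_G\,(\Delta\cdot p)^N(p^2)^{-t},\qquad t=\omega+L\eps-s,
\end{equation}
with
\begin{align}
\label{MG}
M_G&=\frac{\Gamma(s)\Gamma(t)}{\Gamma(N+D/2)}\,J_G ,\\
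\label{JG}
J_G&=\int\prod_e d\alpha_e\,\alpha_e^{\ell_e\eps}\;
\frac{\vartheta(\Sigma)\,[C]^{\omega-1}}{U^{D/2}A^{t}B^{s}}\;
{}_2F_1\Big(s,t;N+\frac D2;\frac{C^2}{AB}\Big).
\end{align}
Here $\Sigma=\sum\alpha_e$, and $\vartheta$ is a smooth function supported in $[1/2,1]$ with $\int\vartheta\,d\Sigma/\Sigma=1$. The symbol $[C]^z$ stands for $|C|^z$ if $\sigma=+1$ and for ${\rm sgn}(C)|C|^z$ if $\sigma=-1$. Since $N+D/2-s-t=2-(L+1)\eps$, the function ${}_2F_1$ and its first derivative are bounded on $[0,1]$ for small $\eps$. For a single rung at $\eps=0$ one finds
\begin{equation}
\label{LAD}
M_G=\chi_L(N,\nu)=\frac{1}{s(s+1)\,t(t+1)},\qquad s,t=\frac{\omega\mp\nu}{2},
\end{equation}
and $a_s\chi_L=1$ is Lovelace's equation.

We shall prove the following two statements for every $G$ and a suitable integer $m$.

\medskip\noindent
(A) {\it The function $\omega\,\eps^mJ_G$ is holomorphic near $\omega=\eps=s=0$. The factor $\omega$ can be omitted if $\sigma=-1$ or if $\Phi=\pm\Phi_+$.}

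\medskip\noindent
(B) {\it For $\re\omega>0$ the function $\eps^mJ_G$ is holomorphic at small $s$ and $\eps$. For $\re\omega\ge1$, $\eps^m sM_G$ grows at most polynomially in $\omega$. The same holds with $s$ and $t$ exchanged.}

\medskip\noindent
That two-particle irreducible kernels are free of mass singularities is a familiar idea~\cite{EGMPR}. Here both pairs of legs become light-like at once, and in addition $C$ changes sign inside the integration domain. The proof takes six steps.

\medskip\noindent
(i) We first remove the vertex corrections. For a set $S$ of vertices let $k(S)$ be the number of lines leaving it, external legs included. One has $k(S)\equiv|S|$ mod 2 and the usual cut inequalities
\begin{equation}
\label{CUT}
k(S)+k(S')\ge k(S\cap S')+k(S\cup S'),\quad
k(S)+k(S')\ge k(S\setminus S')+k(S'\setminus S).
\end{equation}
In $G$ every non-empty set has $k(S)\ge3$. Sets with $k(S)=3$ and $|S|>1$ are the vertex subgraphs. Any two of them are disjoint or nested. Otherwise the first inequality would give $k(S\cap S')=3$, both differences would have even size and hence $k\ge4$, and the second inequality would fail.

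Contracting the maximal vertex subgraphs $w$ gives the skeleton $H$, with $V$ vertices and $E$ lines. Either $H$ is a single rung, or it is one-particle irreducible, has four distinct external vertices and satisfies $k(S)\ge4$ for $|S|\ge2$.

A spanning forest of $G$ meets $w$ in a forest that matters only through the partition it induces on the three terminals. Define $r_i=\Phi_{i|jk}/U_w$ within $w$. The three-terminal identity~\cite{BY} states that $\Phi_{i|j|k}=U_w(r_ir_j+r_jr_k+r_kr_i)$. Thus $w$ acts as $U_w$ times a star with arms $r_i$, and
\begin{equation}
\label{STAR}
U=U_H(b)\prod_wU_w,\quad \Phi=\Phi_H(b)\prod_wU_w,\quad
\Phi_+=\Phi_{H+}(b)\prod_wU_w .
\end{equation}
Here $b_e$ is $\alpha_e$ plus the arms at the ends of $e\in H$, so that $\alpha_e\le b_e\le\Sigma$. The functions $A$ and $B$ are those of the skeleton plus the arms at the external legs.

Let $d\mu_w=U_w^{-D/2}\prod_{e\in w}\alpha_e^{\ell_e\eps}d\alpha_e$. In a Hepp sector $\alpha_j=y_jy_{j+1}\cdots$, $0\le y_j\le1$, the polynomial $U_w$ is a monomial times a polynomial $\ge1$. The arms are smooth on the closed cube, because every two-forest is a tree with one line removed. Up to a smooth factor,
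\begin{equation}
\label{HEPP}
d\mu_w=\prod_j y_j^{\hat k_j+\hat\ell_j\eps-1}\,dy_j .
\end{equation}
Here $\hat k_j$ is the sum of $(\mbox{number of legs}-3)$ over the components of the subgraph formed by the first $j$ lines. It is non-negative. It vanishes only for a union of vertex subgraphs, and then $\hat\ell_j>0$.

Let $w^\circ$ be the set of lines of $w$ lying in no smaller vertex subgraph. Put $\Sigma_w=\sum_{e\in w}\alpha_e$ and $\pi_w=\prod_{e\in w^\circ}(\alpha_e/\Sigma_w)$. A proper subgraph containing a line of $w^\circ$ has $\hat k_j\ge1$. Therefore
\begin{equation}
\label{MU}
\int_{\Sigma_w\le2}|d\mu_w|\;\pi_w^{-\kappa'}<\infty
\qquad\mbox{for $\re\eps>0$},
\end{equation}
with some $\kappa'>0$ independent of $\eps$.

Now apply the star replacement inside $w$. Since $w$ is 2-connected, each $\Phi_{i|jk}$ is a non-zero polynomial with positive coefficients, and keeping one of its monomials gives $r_i\ge c\,\Sigma_w\pi_w$. Here and below $c$ denotes a positive constant. For $\Sigma$ of order one, either some $\alpha_e$ with $e\in H$ or some $\Sigma_w$ is of order one. Hence
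\begin{equation}
\label{BMAX}
b_{\max}\equiv\max_e b_e\ge c\prod_w\pi_w .
\end{equation}

\medskip\noindent
(ii) The power counting at $N=-1$ is contained in the inequality
\begin{equation}
\label{PC}
U_H^2\,\Phi_{H+}\ge\prod_{e\in H} b_e\,\Big(\frac{b_{\max}}{b_e}\Big)^{\kappa},
\end{equation}
valid for all sufficiently small $\kappa>0$. It is trivial for the rung. For the other skeletons we use spanning-tree polytopes, as is done for vacuum graphs in~\cite{PAN}.

Call three lines separating $\{1,2\}$ from $\{3,4\}$ a 3-cut, and the vertex sets on either side of it sides. Sides have $k=5$. By Eq.~(\ref{CUT}), the intersection $S$ of two sides containing $1,2$ is again a side. If both lines at vertex 1 belonged to 3-cuts, both would leave such an $S$, and $k(S\setminus\{1\})$ would be 2. So each external vertex has a line that belongs to no 3-cut.

Let each external vertex distribute the weight $1/12$ equally over its lines of this kind. Let $\delta_e\le1/6$ be the resulting weights, and $\delta(S)$ their sum over the lines inside $S$. They have three properties.
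\begin{itemize}
\item The total weight is $1/3$, and $\delta(S)=1/3$ only if $S$ contains all external vertices.
\item Every side has $\delta(S)=1/6$.
\item The lines at an external vertex, say 4, carry at most $1/6$. Indeed, 4 is not adjacent to 3. A line from 1 or 2 to 4 lies in every 3-cut, so it receives weight from 1 or 2 only if there are no 3-cuts, and then it receives $1/24$.
\end{itemize}
Set $g_e=\frac23+\delta_e$ and $f_e=\frac23-2\delta_e$, both positive. A set $S$ contains $(3|S|-k(S))/2$ lines, so
\begin{equation}
g(S)=|S|-\frac{k(S)}3+\delta(S),\qquad f(S)=|S|-\frac{k(S)}3-2\delta(S).
\end{equation}
The totals are $V-1$ and $V-2$. For proper sets with $|S|\ge2$ we have $g(S)<|S|-1$. For $k\ge5$ this is obvious, and for $k=4$ the value $\delta(S)=1/3$ would force $S$ to be all of $H$. These are the inequalities that define the spanning-tree polytope of $H$~\cite{SCH}, so $g$ lies in its relative interior.

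Similarly $f(S)\le|S|-1$ for all $S$. If a proper set $S$ contains $1$ and $2$, then even $f(S)\le|S|-2$. For $k\ge6$ this is obvious, and $k\le4$ is excluded by irreducibility. For $k=5$ the set is a side or the complement of one external vertex, so that $\delta(S)\ge1/6$. The same holds for sets containing $3$ and $4$.

Thus $f$ lies in the spanning-tree polytopes of both $H/12$ and $H/34$, the graphs with one pair of external vertices identified. Edmonds' theorem says that the intersection of two matroid base polytopes is the convex hull of the common bases~\cite{SCH}. The common bases are here the forests counted by $\Phi_{H+}$. The inequality between arithmetic and geometric means gives $\Phi_{H+}\ge\prod b_e^{1-f_e}$. It also gives $U_H\ge\prod b_e^{1-g'_e}$ for every $g'$ close to $g$ with the same total. Take $g'_e=g_e+\kappa/2$, lowered by $\kappa E/2$ on a line with $b_e=b_{\max}$. Since $2g_e+f_e=2$, Eq.~(\ref{PC}) follows.

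\medskip\noindent
(iii) Next we show that $\Phi_H$ is irreducible over $\mathbb C$. For the rung it is linear. Otherwise, join 1 to 2 by a new line $e_1$ and 3 to 4 by a new line $e_2$. The resulting cubic graph $\hat H$ has no cut of fewer than three lines. For cuts separating the two pairs this is the definition of $K$, and for all others it follows from $k(S)\ge3$. So $\hat H$ is simple and 3-connected. Let $h$ denote the loop number of a set of lines. The cycle matroid of such a graph is 3-connected~\cite{OX}, which means that
\begin{equation}
\label{TUT}
h(\hat H)-h(X_1)-h(X_2)\ge2
\end{equation}
for every partition of the lines into two sets with at least two elements each.

Let the rows of $Z_1$ and $Z_2$ be loop bases of $H/12$ and $H/34$. Both have $h(\hat H)-1$ rows, and the Schur complement formula gives $\Phi_H=\pm\det(Z_1bZ_2^T)$ with $b={\rm diag}(b_e)$. Choose positive $b^0$ with $\Phi_H(b^0)\ne0$. For diagonal $\xi$,
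\begin{equation}
\Phi_H\big(b^0(1+\xi)\big)=\Phi_H(b^0)\det(1+\xi{\cal P}),\qquad
{\cal P}=Z_2^T(Z_1b^0Z_2^T)^{-1}Z_1b^0 .
\end{equation}
The matrix ${\cal P}$ projects onto the loop space of $H/34$. Its transpose projects onto $b^0$ times the loop space of $H/12$.

Since $\Phi_H$ has degree at most one in each variable, any two factors depend on disjoint sets of variables. A factorization would therefore also factorize $\det({\rm diag}(\xi_e^{-1})+{\cal P})$ as a polynomial in the $\xi_e^{-1}$. This is possible only if ${\cal P}$ is block triangular after a relabeling of the lines~\cite{AA}. We may then partition the lines into non-empty sets $Y_1,Y_2$ such that ${\cal P}$ preserves the vectors supported on $Y_2$ and ${\cal P}^T$ preserves those supported on $Y_1$. The trace of a projector is its rank, so the traces of the two diagonal blocks give
\begin{equation}
h(\hat H)-1=h(Y_1\cup e_1)+h(Y_2\cup e_2).
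\end{equation}
This contradicts Eq.~(\ref{TUT}).

We now use a theorem of Bath, Musta\c t\u a and Walther~\cite{BMW}: an irreducible polynomial of degree at most one in each variable defines a hypersurface with rational singularities. Equivalently, as recalled in~\cite{BMW}, all exceptional divisors have log discrepancy at least one. Following~\cite{AT}, take a resolution of singularities over $\mathbb R$. In each chart, up to units, $\Phi_H=u_0\prod_{i\ge1}u_i^{m_i}$, where $u_0$ may be absent, and the Jacobian is $\prod_{i\ge1}u_i^{j_i}$. The theorem says that $j_i\ge m_i$. Up to a smooth factor and signs of the $u_i$ with $i\ge1$,
\begin{equation}
\label{RES}
[\Phi_H]^{\omega-1}\prod_e db_e\;\longrightarrow\;
[u_0]^{\omega-1}du_0\prod_{i\ge1}|u_i|^{m_i\omega+j_i-m_i}\,du_i .
\end{equation}
Only the integral over $u_0$ can be singular near $\omega=0$.

\medskip\noindent
(iv) To control the boundary of the integration domain, insert a smooth dyadic partition of unity in the skeleton parameters, $\alpha_e\sim2^{-n_e}$ with $n_e\ge0$. Write $J_G=\sum_nJ_n$ and $|n|=\sum n_e$. We claim that for a small $\eta>0$ and every $\tau>0$
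\begin{equation}
\label{SHARP}
|J_n|\le c_\tau\,2^{-\kappa|n|/2}\qquad\mbox{if}\quad
|\omega|,|\eps|,|s|\le\eta,\quad \re\omega,\ \re\eps\ge\tau .
\end{equation}

For real $P,Q$ and $\tau\le z\le1$ one has $\int_1^2|P+Q\xi|^{z-1}d\xi\le c_\tau\max(|P|,|Q|)^{z-1}$. Apply this to one variable after another, always keeping the coefficient that contains the largest monomial. On any dyadic box in all the $\alpha_e$, the average of $|\Phi|^{z-1}$ is then at most $c_\tau\Phi_+^{z-1}$. The functions $U,A,B,\Phi_+$ vary only by bounded factors on such a box. So we may replace $|\Phi|$ by $\Phi_+$ in estimating $J_n$, with the support enlarged by a bounded factor.

On this support $A$, $B$, $U_H$, $\Phi_{H+}$ and the skeleton parameters lie between a constant and $c\,2^{-M|n|}$, where $M$ depends only on the graph. For small $\eta$, their powers proportional to $\omega$, $\eps$ or $s$ therefore cost at most $c\,2^{\kappa|n|/2}$. By Eq.~(\ref{STAR}) the remaining integral is
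\begin{equation}
\int\frac{\prod_{e\in H}d\alpha_e}{U_H^2\,\Phi_{H+}}\prod_w|d\mu_w|
\le c\int\prod_{e\in H}\alpha_e^{\kappa-1}d\alpha_e
\prod_w\pi_w^{-\kappa E}|d\mu_w|\le c_\tau2^{-\kappa|n|}.
\end{equation}
Here we used Eqs.~(\ref{PC}), (\ref{BMAX}) and (\ref{MU}), with $\kappa E\le\kappa'$. This proves Eq.~(\ref{SHARP}).

\medskip\noindent
(v) Each $J_n$ can be continued to a full neighborhood of the origin, at the price of a much weaker bound. We claim that, for small $\eta$ and a possibly larger $M$, the function $\omega\eps^mJ_n$ is holomorphic and obeys
\begin{equation}
\label{CRUDE}
|\omega\,\eps^mJ_n|\le c\,2^{M|n|}\qquad\mbox{for}\quad|\omega|,|\eps|,|s|\le\eta .
\end{equation}

In each Hepp sector change variables from $\alpha_e$ to $b_e$ for $e\in H$. The Jacobian is one. Then $J_n$ is the integral of the measures (\ref{HEPP}) and (\ref{RES}) against a function $\varphi$ whose support lies in a fixed compact set. This function is holomorphic in $\omega,\eps,s$. Its Lipschitz norm in the integration variables is $O(2^{M|n|})$, by the lower bounds in step (iv), the smoothness of the arms and the bound on ${}_2F_1'$.

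The variables with exponents near $-1$ are $u_0$ and the $y_j$ with $\hat k_j=0$. In each of them, subtract and add the value of $\varphi$ at zero. A multiple difference of a Lipschitz function is bounded by a constant times the smallest of the variables involved, and hence by a constant times their geometric mean. All subtracted integrals thus converge for small $|\omega|$ and $|\eps|$. The added terms give factors $1/(\hat\ell_j\eps)$ and at most one factor $1/\omega$. This proves Eq.~(\ref{CRUDE}).

If $\sigma=-1$, the terms $1/\omega$ from $u_0>0$ and $u_0<0$ cancel. If $\Phi=\pm\Phi_+$, the factor $[\Phi_H]^{\omega-1}$ can be included in $\varphi$. In both cases Eq.~(\ref{CRUDE}) holds without the factor $\omega$.

\medskip\noindent
(vi) Finally we interpolate between the two bounds. Let $\psi_n(\rho)$ be the maximum of $|\omega\eps^mJ_n|$ for $|\omega-\eta/4|\le\rho$, $|\eps-\eta/4|\le\rho$ and $|s|\le\eta$. By Hadamard's three-circle theorem, $\ln\psi_n$ is convex in $\ln\rho$. Eq.~(\ref{SHARP}) applies at $\rho=\eta/4-\tau$ and Eq.~(\ref{CRUDE}) at $\rho=\eta/2$. Hence
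\begin{equation}
\psi_n(\eta/4+\tau)\le c_\tau\,2^{-[(1-\theta)\kappa/2-\theta M]\,|n|},
\qquad \theta\to0\ \mbox{ as }\ \tau\to0 .
\end{equation}
For small $\tau$ the sum over $n$ converges uniformly on a polydisc that contains the origin in its interior. This proves (A).

For (B), write $[C]^{\omega-1}A^{-t}=[C/A]^{\omega-1}A^{s-1-L\eps}$. Since $|C/A|\le1$, the bound (\ref{SHARP}) persists locally uniformly when $\re\omega$ is increased. Steps (v) and (vi) are then needed only for the variables $y_j$ and for $\eps$. For $\re\omega\ge1$ we use Euler's formula, with $c_0=2+s-(L+1)\eps$,
\begin{equation}
\frac{\Gamma(t)}{\Gamma(N+D/2)}\,{}_2F_1(z)=
\frac1{\Gamma(c_0)}\int_0^1d\xi\,\xi^{t-1}(1-\xi)^{c_0-1}(1-\xi z)^{-s}.
\end{equation}
This expression and its $z$-derivative are bounded uniformly in $\omega$, and the Lipschitz norm of $[C/A]^{\omega-1}$ in the $y_j$ costs one power of $|\omega|$. Exchanging $(s,B)$ with $(t,A)$ completes the proof of (B).

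\medskip
We can now derive Eq.~(\ref{MAIN}). At each order in $a_s$ the transform of the renormalized kernel is a finite sum of functions $M_G$. Their coefficients are Laurent series in $\eps$, independent of $\omega$ and $s$. We expand in $\eps$ at fixed $\omega$ and $s$. The poles in $\eps$ cancel because the renormalized kernel is finite. Setting $\eps=-\bar\beta$ then gives $\chi(\omega,s)$, up to the normalization of ${\cal D}$. By (B) and Carlson's theorem this is the correct continuation in $N$, and Eqs.~(\ref{SYM}) and (\ref{ROOT}) remain valid for complex $\omega$.

By (A), the only singularity of $\eps^m\omega sM_G$ near the origin is the pole of $\Gamma(\omega+L\eps-s)$. So the coefficients of
\begin{equation}
W=4\,\omega\,s\,(\bar\omega-s)\,\chi(\omega,s)
\end{equation}
in powers of $a_s$ can have poles only on the line $s=\omega$. But $W$ is invariant under $s\to\bar\omega-s$, and $\bar\omega=\omega+O(a_s)$. The same coefficients can therefore have poles only on the line $s=0$. A meromorphic function of two variables cannot be singular at just one point, so all coefficients of $W$ are holomorphic.

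In terms of $\nu=\bar\omega-2s$ the function $W$ is even, and $\chi=1$ reads $\bar\omega^2-\nu^2=W/\omega$. For $\sigma=-1$ the quotient $W/\omega$ is itself holomorphic. For $\sigma=+1$ its residue at $\omega=0$ starts at order $a_s^2$, since the rung has $\Phi=\pm\Phi_+$. This proves Eq.~(\ref{MAIN}).

The pole is a wrong-signature fixed pole of the Gribov--Pomeranchuk type~\cite{GP}. It arises only from graphs with forests of both kinds, $13|24$ and $14|23$. The first of these is the crossed ladder, and it is the only one at order $a_s^2$. We now compute its eigenvalue for all $N$ and $\nu$. A four-dimensional counterpart is known from the fishnet theory~\cite{GKK}.

The crossed ladder adds $\lambda^4{\cal B}$ to $K$, and $a_s^2\chi_X$ to $\chi$, where
\begin{equation}
{\cal B}=\int\frac{d^6l}{(2\pi)^6}\,\frac1{l^2(l+p)^2(l+q)^2(l+p+q)^2}.
\end{equation}
The identity $l^2+(l+p+q)^2-(l+p)^2-(l+q)^2=2\,p\cdot q$ gives
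\begin{equation}
\label{BOX}
p\cdot q\;{\cal B}={\cal T}(p,q)-{\cal T}(p,-q),\qquad
{\cal T}(p,q)=\int\frac{d^6l}{(2\pi)^6}\,\frac1{(p-l)^2\,l^2\,(l-q)^2}.
\end{equation}
The divergence of ${\cal T}$ cancels in the difference.

Let $\theta$ be the angle between $p$ and $q$, and take $\nu$ imaginary. The Mellin transform of $|p||q|/(p-q)^2$ in $|q|/|p|$ is $\sum_N\frac{N+2}2\chi_L(N,\nu)\,C_N^{(2)}(\cos\theta)$. That of $(4\pi)^3|p||q|{\cal B}/2$ is the same sum over even $N$, with $\chi_X$ in place of $\chi_L$. The triangle $(4\pi)^3{\cal T}$ is a convolution of two rungs, so its odd partial waves are $\chi_L(n,\nu+1)\chi_L(n,\nu-1)$. With the recurrence $2(N+2)\cos\theta\,C_N^{(2)}=(N+1)C_{N+1}^{(2)}+(N+3)C_{N-1}^{(2)}$, Eq.~(\ref{BOX}) becomes
\begin{equation}
(N+1)\,\chi_X(N)+(N+5)\,\chi_X(N+2)=\frac{2(N+3)}{d_0\,d_1^2\,d_2},\qquad
d_j=\frac{(\omega+2j)^2-\nu^2}{4}.
\end{equation}
The homogeneous solution corresponds to $\delta(\cos\theta)$, which ${\cal B}$ does not contain. Hence
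\begin{equation}
\label{CHIX}
\chi_X=\frac{2}{\omega(\omega+2)}\sum_{j=0}^\infty
\frac{(-1)^j(\omega+2j+2)^2}{d_j\,d_{j+1}^2\,d_{j+2}} .
\end{equation}
The equation $a_s\chi_L+a_s^2\chi_X=1$ sums all graphs built from rungs and crossed pairs of rungs. As a check, the pole of Eq.~(\ref{CHIX}) at $\nu=\omega$ contributes $-2a_s^2/[(N+1)^2(N+2)^2]$ to $\gamma$. This is the known two-loop term~\cite{BN,KUB}.

The residue of $\chi_X$ at $\omega=0$ is $2\sum_{k\in\mathbb Z}(-1)^{k-1}k^2/(d_{k-1}d_k^2d_{k+1})$, with $d_k=k^2-\nu^2/4$. We evaluate it by contour integration against $\pi/\sin\pi k$. At the double poles $k=\pm\nu/2$, the terms in which the rational factor is differentiated cancel the residues of the four simple poles. The remaining terms give
\begin{equation}
\label{RZERO}
R(\nu^2,0)=-\nu^2\lim_{\omega\to0}\omega\chi_X
=\frac{\pi^2\nu^2\cos(\pi\nu/2)}{(1-\nu^2)\sin^2(\pi\nu/2)}
=4+(4-\zeta_2)\,\nu^2+\dots
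\end{equation}

At fixed $a_s^2/\omega$, Eq.~(\ref{MAIN}) reduces to $\omega=-a_s^2R(\nu^2,0)/\nu^2$. This has the form of a BFKL eigenvalue, or of a horizontal trajectory in the language of~\cite{DET}. Its solution $\nu^2$ sums the highest poles of $\delta m^2$,
\begin{equation}
\delta m^2\simeq\sum_{k\ge1}\frac1{k!}\Big(-\frac{a_s^2}{\omega}\Big)^k
\frac{d^{k-1}R(z,0)^k}{dz^{k-1}}\bigg|_{z=0}
=-\frac{4a_s^2}{\omega}+4(4-\zeta_2)\frac{a_s^4}{\omega^2}+\dots
\end{equation}
The $k$th coefficient is a polynomial in $\pi^2$ with rational coefficients. Its constant term is $\frac{(-4)^k}{k}\binom{2k-2}{k-1}$, so it cannot vanish, $\pi$ being transcendental. The bound (\ref{POLE}) is thus attained at every even order.

We turn to the small-$x$ expansion. The splitting function is defined by $\gamma=-\int_0^1dx\,x^{N-1}P(x)$, and its terms $x\ln^jx$ correspond to the poles at $\omega=0$. We arrange the Laurent series in towers,
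\begin{equation}
\label{TOW}
\gamma=\sum_{l\ge0}\gamma_l,\qquad
\gamma_l=\sum_{k\ge1}c_{l,k}\,\frac{a_s^k}{\omega^{2k-1-l}} .
\end{equation}
Give $\omega$ the weight one and $a_s$ the weight two. Then $\gamma_l$ is fixed by the terms of $\nu^2$ of weight at most $l+2$. By Eq.~(\ref{POLE}), the $n$-loop terms of $\delta m^2$ have weight at least $\lceil3n/2\rceil$ for even spin and at least $2n$ for odd spin. An $n$-loop calculation therefore determines $\lfloor3n/2\rfloor$ complete towers in the first case and $2n$ in the second.

For one real field, the two-loop anomalous dimension of~\cite{KUB}, as quoted in~\cite{BN}, has the expansion
\begin{equation}
\gamma=a_s\Big[-\frac2\omega+\frac{13}6-2\omega+O(\omega^2)\Big]
+a_s^2\Big[-\frac2{\omega^3}+\frac{23}{6\,\omega^2}-\frac5\omega+O(1)\Big]
+O(a_s^3).
\end{equation}
Up to terms of weight five, this gives to all loop orders
\begin{equation}
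\label{NU}
\nu^2=\omega^2-4a_s+\Big[\frac{35}6a_s\omega-\frac{4a_s^2}\omega\Big]
+\Big[-4a_s\omega^2+\frac{937}{144}a_s^2\Big]+\dots
\end{equation}
With $z=a_s/\omega^2$ and ${\cal S}=\sqrt{1-4z}$, the first three towers of the complete theory are
\begin{align}
\gamma_0&=\omega\,({\cal S}-1),\nonumber\\
\label{NLL}
\gamma_1&=\omega^2\Big[\frac{35z-24z^2}{12\,{\cal S}}-\frac{3z}4\Big],\\
\gamma_2&=\omega^3\Big[\frac{937z^2-576z}{288\,{\cal S}}
-\frac{(35z-24z^2)^2}{288\,{\cal S}^3}\Big].\nonumber
\end{align}
Only $\gamma_0$ agrees with the ladder result. Table~1 compares the coefficients. The first two rows reproduce the input, and the others are predictions.

\begin{table}[ht]\centering
\begin{tabular}{||c||r||r|r||r|r||}
\hline\hline
$k$&$c_{0,k}$&$c_{1,k}$&ladder&$c_{2,k}$&ladder\\
\hline\hline
1&$-2$&$13/6$&2&$-2$&$-2$\\
2&$-2$&$23/6$&4&$-5$&$-4$\\
3&$-4$&$27/2$&12&$-1813/72$&$-20$\\
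4&$-10$&$139/3$&40&$-1381/12$&$-88$\\
5&$-28$&$985/6$&140&$-6089/12$&$-380$\\
6&$-84$&$595$&504&$-39587/18$&$-1624$\\
\hline\hline
\end{tabular}
\caption{Coefficients of Eq.~(\ref{TOW}) in the complete theory, next to the ladder values of~\cite{BN}.}
\end{table}

The asymptotic size of every further tower is also determined. By Eq.~(\ref{POLE}), $\nu^2$ contains finitely many terms of each weight. For $l\ge1$, the function $\gamma_l/\omega^{l+1}$ is therefore a polynomial in $z$ and $1/{\cal S}$. Its strongest singularity at $z=1/4$ comes from the $l$th power of the first bracket in Eq.~(\ref{NU}), which there equals $29\omega^3/24$. Thus
\begin{equation}
\label{SING}
\gamma_l=\binom{1/2}{l}\Big(\frac{29}{24}\Big)^l\omega^{l+1}\,{\cal S}^{1-2l}
\,\big[1+O({\cal S})\big].
\end{equation}
This branch point governs both the large-order coefficients and the small-$x$ limit of the corresponding part $P_l$ of the splitting function. The leading part is $P_0=2\sqrt{a_s}\,x\,I_1(2\sqrt{a_s}\ln(1/x))/\ln(1/x)$. For each fixed $l$ and $a_s>0$ we obtain
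\begin{equation}
\label{RATIO}
\frac{c_{l,k}}{c_{0,k}}\sim\frac1{l!}\Big(-\frac{29}{24}\,k\Big)^l\quad(k\to\infty),
\qquad
\frac{P_l(x)}{P_0(x)}\sim\frac1{l!}\Big(-\frac{29}{12}\,a_s\ln\frac1x\Big)^l\quad(x\to0).
\end{equation}
The alternating signs and growing moduli seen in~\cite{BN} thus occur asymptotically in all towers of the complete theory. Each tower eventually exceeds the sum of all the more singular ones, so no finite number of them dominates at small $x$.

The second ratio also holds for the coefficient function of~\cite{BN}, whose moments are $(Q^2/Q_0^2)^{-\gamma/2}$ with $Q\ne Q_0$. The reason is that the most singular term in each of its towers is linear in $\gamma_l$. These growing terms arise from expanding a displaced branch point. Solving $\nu^2=0$ as a formal series in $\sqrt{a_s}$ gives its position,
\begin{equation}
\omega_0=2\,a_s^{1/2}-\frac{29}{12}\,a_s+\frac{121}{24}\,a_s^{3/2}+O(a_s^2),
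\end{equation}
to be compared with $2a_s^{1/2}-2a_s+4a_s^{3/2}+\dots$ for the ladder.

In summary, the singularity of the twist-two anomalous dimension of $\phi^3_6$ theory at $N=-1$ is described to all orders by Eq.~(\ref{MAIN}). The only obstruction to the generalized double-logarithmic equation is a simple fixed pole of the kernel at even spin. With this pole included, the two-loop result fixes three towers of small-$x$ logarithms and the asymptotic size of all the others. We make no claim about the convergence of the sum over towers. The power counting of step (ii) also does not apply to gauge theories, where soft gluons contribute. Whether the non-planar terms in QCD obey a bound like Eq.~(\ref{POLE}) remains open.

\end{document}
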